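\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem,booktabs,fullpage,hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{claim}{Claim}[thm]
\newtheorem{question}{Question}
\newenvironment{subproof}{\begin{proof}[Proof of the Claim]}{\end{proof}}

\newcommand{\eps}{\varepsilon}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\pr}[1]{\mathbb{P}\left[#1\right]}
\newcommand{\esp}[1]{\mathbb{E}\left[#1\right]}
\newcommand{\pth}[1]{\left(#1\right)}
\newcommand{\ceil}[1]{\left\lceil #1\right\rceil}
\newcommand{\floor}[1]{\left\lfloor #1\right\rfloor}

\title{The acyclic chromatic number of random graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A proper colouring is \emph{acyclic} when no cycle uses only two colours, and $\chi_a(G)$ is the least number of colours in such a colouring of $G$. For the random graphs $G(n,p)$ and $G(n,n,p)$, Chuet, Cohen and Pirot estimated this parameter up to a polylogarithmic factor. We determine it up to a factor $1+o(1)$, in both models and for every $p$ with $np\to\infty$. The answer is $np$ until $p$ reaches the order $(\log n/n)^{1/2}$, then $n^{3/2}p^2/\sqrt{8\log(n^{3/2}p^2)}$ until $p$ reaches the order $(\log n/n)^{1/4}$, and then $n$. Both transitions are described explicitly, and a single equation covers the whole range. It follows that the lower bound of order $\Delta^{4/3}/(\log\Delta)^{1/3}$ of Alon, McDiarmid and Reed is the best that these random graphs can give, and we compute the optimal constant.
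\end{abstract}

\maketitle

\section{Introduction}

An \emph{acyclic $k$-colouring} of a graph $G$ is a partition of $V(G)$ into $k$ independent sets, the union of any two of which induces a forest. The least $k$ for which there is one is the \emph{acyclic chromatic number} $\chi_a(G)$.

The notion goes back to Gr\"unbaum~\cite{Gru}. Counting the edges of the forests shows that a graph of average degree $d$ needs more than $d/2$ colours~\cite{FGR}. Answering a question of Erd\H{o}s, Alon, McDiarmid and Reed~\cite{AMR} proved that $\cO(\Delta^{4/3})$ colours suffice when the maximum degree is $\Delta$, and that $\Omega(\Delta^{4/3}/(\log\Delta)^{1/3})$ may be needed. Their example is the random graph $G(n,p)$ with $p$ of order $(\log n/n)^{1/4}$, and to our knowledge no construction does better.

Random graphs also give the superlinear lower bounds of Chuet, Cohen and Pirot~\cite{CCP} for graphs with a forbidden subgraph. These authors showed that $\chi_a(G(n,p))$ and $\chi_a(G(n,n,p))$ behave successively like $np$, $n^{3/2}p^2$ and $n$, up to polylogarithmic factors. The passage to linear growth was also studied by Ganesan~\cite{Gan}. In the middle range the bounds of~\cite{CCP} differ by a factor $\sqrt{\log n}$. As in the extremal problem, the gap separates a union bound from the Local Lemma.

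For the ordinary chromatic number, the asymptotic value was found by Bollob\'as~\cite{Bol} and \L{}uczak~\cite{Luc1}. Their proofs remove colour classes and continue in the remaining graph. This is not available for acyclic colourings, where every class constrains all the others.

We prove the analogue of their theorem for $\chi_a$. Write $d\coloneqq np$, and set
\[
h(x)\coloneqq j-\binom{j+1}{2}x\quad\text{with } j=\floor{1/x},
\qquad
\psi(c)\coloneqq\sum_{\ell\ge2}\frac{2}{\ell}\,c^{2\ell-4}=\frac{-2\log(1-c^2)-2c^2}{c^4},
\]
for $x\in(0,1]$ and $c\in(0,1)$. For real $k\in(d,n)$, let
\[
m(k)\coloneqq n\,h(k/n)\qquad\text{and}\qquad \mu(k)\coloneqq\tfrac12\,m(k)^2\,p^4\,\psi(d/k).
\]
If $k$ is an integer and $n$ vertices are split into $k$ classes as evenly as possible, then $m(k)$ is the number of monochromatic pairs, and $\mu(k)$ estimates the expected number of bicoloured cycles. The logarithm of the number of partitions into $k$ classes is roughly $(n-k)\log k$. We let $k^*=k^*(n,p)$ be the solution in $(d,n)$ of
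\begin{equation}\label{eq:threshold}
\mu(k)=(n-k)\log k.
\end{equation}
It exists and is unique when $d>1$ (Lemma~\ref{lem:threshold}).

\begin{thm}\label{thm:main}
Let $p=p(n)\in(0,1)$ satisfy $np\to\infty$, and let $G\gets G(n,p)$ or $G\gets G(n,n,p)$. With high probability,
\[
\chi_a(G)=(1+o(1))\,k^*(n,p).
\]
\end{thm}

Solving~\eqref{eq:threshold} reveals five regimes.

\begin{cor}\label{cor:regimes}
In the setting of Theorem~\ref{thm:main}, the following hold with high probability, where $\beta>0$ denotes a constant.
\begin{enumerate}[label=(\roman*)]
\item If $np^2/\log n\to0$, then $\chi_a(G)\sim np$.
\item If $np^2/\log n\to\beta$, then $\chi_a(G)\sim np/\sqrt{y}$, where $y\in(0,1)$ solves $1-y=e^{-(1+2/\beta)y}$.
\item If $np^2/\log n\to\infty$ and $np^4/\log n\to0$, then
\[
\chi_a(G)\sim\frac{n^{3/2}p^2}{\sqrt{8\log(n^{3/2}p^2)}}.
\]
\item If $np^4/\log n\to\beta$, then $\chi_a(G)\sim xn$, where $x\in(0,1)$ solves $\beta h(x)^2=2(1-x)$. In particular, $x=1-2/\beta$ when $\beta\ge4$.
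\item If $np^4/\log n\to\infty$, then $\chi_a(G)\sim n$.
\end{enumerate}
\end{cor}

In regime (i), the answer is twice the edge-counting bound. It is dictated by long cycles, which appear once the graph between two classes is supercritical. In regimes (iii) and (iv) only $4$-cycles matter, whereas in regime (ii) every even length contributes.

\subsection{Notations and terminology}
Logarithms are natural, and $(x)_\ell\coloneqq x(x-1)\cdots(x-\ell+1)$. We obtain $G(n,p)$ and $G(n,n,p)$ from $K_n$ and $K_{n,n}$ by retaining edges independently with probability $p$. Limits are taken as $n\to\infty$, and \emph{w.h.p.} means with probability $1-o(1)$. We always assume that $d\to\infty$. Implicit constants may depend on fixed parameters, such as $\eps\in(0,1/10)$.

Let $\sigma$ be a colouring of $V(K_n)$, not necessarily proper. A cycle of $K_n$ is \emph{bicoloured} if it alternates between two distinct classes. A \emph{flaw} of $\sigma$ is a monochromatic edge or a bicoloured cycle of $K_n$, regarded as a set of edges. Thus $\sigma$ is an acyclic colouring of $G\subseteq K_n$ exactly when $G$ contains no flaw of $\sigma$. Splitting a class preserves acyclicity.

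Given an integer $k\le n$, we fix integers $s_1,\dots,s_k\in\{\floor{n/k},\ceil{n/k}\}$ with sum $n$, and write $s\coloneqq\ceil{n/k}$. Then $m(k)=\sum_i\binom{s_i}{2}$.

\subsection{Organisation of the document}
Table~\ref{tab:bounds} compares our results with the earlier estimates, away from the two transitions.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{lcc}
\toprule
Range & Estimate in~\cite{CCP} & Asymptotic value\\
\midrule
$\frac1n\ll p\ll\big(\frac{\log n}{n}\big)^{1/2}$ & $np$, up to $\operatorname{polylog}(n)$ & $np$\\
$\big(\frac{\log n}{n}\big)^{1/2}\ll p\ll\big(\frac{\log n}{n}\big)^{1/4}$ & $\Omega\big(\frac{n^{3/2}p^2}{\sqrt{\log n}}\big)$ and $\cO(n^{3/2}p^2)$ & $\frac{n^{3/2}p^2}{\sqrt{8\log(n^{3/2}p^2)}}$\\
$p\gg\big(\frac{\log n}{n}\big)^{1/4}$ & $\Theta(n)$ & $n$\\
\bottomrule
\end{tabular}
\medskip
\caption{The acyclic chromatic number of $G(n,p)$ and $G(n,n,p)$.}
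\label{tab:bounds}
\end{table}

Section~\ref{sec:framework} analyses $k^*$ and collects our probabilistic tools. Section~\ref{sec:upper} proves the upper bound. A second moment computation colours all but a small set of vertices. New colours on that set can form cycles with old ones, so it cannot be coloured on its own. We shrink it in rounds, each time choosing the colouring of the other vertices without looking at the edges that meet it.

Section~\ref{sec:lower} proves the matching lower bounds and completes the proof for $G(n,p)$. Section~\ref{sec:bipartite} treats $G(n,n,p)$. Section~\ref{sec:conclusion} gives consequences and open problems. We do not close the logarithmic gap of~\cite{AMR} for arbitrary graphs, and we return to it there.

\section{The general framework}\label{sec:framework}

\subsection{The threshold}
The function $m$ is continuous, convex and piecewise linear, with $m(n)=0$ and $m(k)\ge n-k$. With $j=\floor{n/k}$, its definition gives
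\begin{equation}\label{eq:m}
\frac{n}{4k}\le\frac j2\le\frac{m(k)}{n-k}\le\frac{j+1}{2}\le\frac nk.
\end{equation}
Let $\rho(k)\coloneqq\mu(k)/((n-k)\log k)$.

\begin{lemma}\label{lem:threshold}
If $d>1$, then $k\rho(k)$ decreases strictly from $\infty$ to $0$ on $(d,n)$. In particular, $k^*$ is well defined. It increases with $p$, and $k^*\le d^{4/3}$ when $d\ge8$.
\end{lemma}

\begin{proof}
We have
\[
k\rho(k)=km(k)\cdot\frac{m(k)}{n-k}\cdot\frac{p^4\,\psi(d/k)}{2\log k}.
\]
On $(n/(j+1),n/j)$, the first factor has derivative $jn-j(j+1)k<0$. The second is non-increasing by convexity, and the third is decreasing. The limits follow from $m(n)=0$ and from $\psi(c)\to\infty$ as $c\to1$. Since $\rho(k)$ increases with $p$, so does $k^*$. By~\eqref{eq:m},
\begin{equation}\label{eq:crude}
2(k^*)^2\log k^*\le n^3p^4\,\psi(d/k^*).
\end{equation}
If $k^*\ge2d$, then $\psi(d/k^*)\le2$, so $(k^*)^3\le n(k^*)^2\le d^4$. Otherwise $k^*<2d\le d^{4/3}$.
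\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:regimes} from Theorem~\ref{thm:main}]
Let $c\coloneqq d/k^*$. If $k^*=o(n)$, then $m(k^*)\sim n^2/(2k^*)$, and~\eqref{eq:threshold} reads
\begin{equation}\label{eq:c}
c^2\psi(c)\sim\frac{8n\log k^*}{d^2}.
\end{equation}
By~\eqref{eq:crude}, this applies in (i)--(iii). The left side increases from $0$ to $\infty$ on $(0,1)$, and $\log k^*=\Theta(\log d)$. In (i) the right side tends to infinity, so $c\to1$. In (ii) it is $\Theta(1)$, so $c=\Theta(1)$ and $\log k^*\sim\frac12\log n$. Hence $c^2\psi(c)\to4/\beta$, which gives $c^2\to y$. In (iii) we have $c\to0$ and $\psi(c)\to1$, so $(k^*)^2\log k^*\sim n^3p^4/8$.

In (iv), \eqref{eq:c} rules out $k^*=o(n)$ along any subsequence. So $\log k^*\sim\log n$ and $\psi(c)\to1$. The conclusion follows from~\eqref{eq:threshold}, since $h(x)^2/(1-x)$ decreases continuously from $\infty$ to $0$. Finally, $m(k)\ge n-k$ and $\psi\ge1$ give
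\begin{equation}\label{eq:dense}
n-k^*\le2p^{-4}\log n,
\end{equation}
which proves (v).
\end{proof}

By~\eqref{eq:dense}, $k^*(n,n^{-1/5})\sim n$. Both $k^*$ and $\chi_a$ are monotone in $p$, and $n+1$ colours suffice for $K_n$ and for $K_{n,n}$. So in proving Theorem~\ref{thm:main} we may assume that $p\le n^{-1/5}$. \emph{We do so until the end of Section~\ref{sec:bipartite}.} In particular, $p\le d^{-1/5}$.

\subsection{Probabilistic tools}
We use the following standard inequalities; see~\cite{JLR}. For a family $\cB$ of non-empty sets of edges, let
\[
w(\cB)\coloneqq\sum_{B\in\cB}p^{|B|}\qquad\text{and}\qquad
\partial(\cB)\coloneqq\sum_{\substack{B\ne B'\in\cB\\ B\cap B'\ne\emptyset}}p^{|B\cup B'|},
\]
where the second sum is over ordered pairs. We call $w(\cB)$ the \emph{weight} of $\cB$. For $p\le1/2$, the inequalities of Harris and Janson give
\begin{equation}\label{eq:janson}
e^{-(1+p)w(\cB)}\le\pr{G\text{ contains no member of }\cB}\le e^{-w(\cB)+\partial(\cB)}.
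\end{equation}
If $X$ is a sum of independent variables with values in $[0,M]$, the Chernoff bound gives $\pr{X\ge x}\le(e\,\esp{X}/x)^{x/M}$ for $x>0$. In particular,
\begin{equation}\label{eq:chernoff}
\pr{X\ge x}\le2^{-x/M}\qquad\text{whenever }x\ge6\,\esp{X}.
\end{equation}

The next lemma controls $\partial(\cB)$. The cycle $C$ in it is arbitrary, which will allow us to compare two different colourings.

\begin{lemma}\label{lem:cycles}
Let $\sigma$ be a colouring with classes of size at most $t$, let $L\ge2$ be an integer, and suppose that $\theta\coloneqq8L^2p\sum_{i=0}^{2L}(tp)^i\le1/2$. For every cycle $C$ of length at most $2L$,
\[
\sum_{C'}p^{|C'\setminus C|}\le2\theta,
\]
where $C'\ne C$ ranges over the bicoloured cycles of length at most $2L$ that share an edge with $C$.
\end{lemma}

\begin{proof}
Orient $C'$. For some $r\ge1$, it consists of $r$ non-trivial subpaths of $C$, joined cyclically by $r$ non-trivial paths with no edge in $C$. There are at most $8L^2$ choices for each directed subpath of $C$, and the first one determines the two colours of $C'$. The ends of the joining paths are then known. A joining path with $i$ internal vertices can be chosen in at most $t^i$ ways, and contributes a factor $p^{i+1}$. The sum is therefore at most $\sum_{r\ge1}\theta^r$.
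\end{proof}

\section{A general upper bound}\label{sec:upper}

The goal of this section is the following statement.

\begin{thm}\label{thm:upper}
Fix $\eps\in(0,1/10)$, and let $k$ be an integer such that
\begin{equation}\label{eq:feasible}
(1+\eps)d\le k\le\min\{(1-\eps)n,\,d^2\}\qquad\text{and}\qquad\mu(k)\le(1-\eps)(n-k)\log k.
\end{equation}
Then w.h.p. $G\gets G(n,p)$ satisfies $\chi_a(G)\le(1+o(1))k$.
\end{thm}

\subsection{Colouring most of the vertices}

\begin{prop}\label{prop:second}
Assume~\eqref{eq:feasible}. With probability at least $\exp(-nd^{-\eps/5})$, the graph $G\gets G(n,p)$ has an acyclic colouring with classes of sizes $s_1,\dots,s_k$.
\end{prop}

\begin{proof}
Write $m=m(k)$, $\mu=\mu(k)$ and $c=d/k$. Note that $2\le s\le2n/k$ and $sp\le c+p\le1-\eps/2$. Let $\Sigma$ be the set of colourings in which class $i$ has size $s_i$ for every $i$. For $\sigma\in\Sigma$, let $\cB_\sigma$ be its set of flaws, and let $A_\sigma$ be the event that $G$ contains none of them.

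We start with a count. Consider disjoint sets of sizes $a_1,a_2,\ldots\le s$, and let $q=\sum_i\binom{a_i}{2}$. The cycles of length $2\ell$ that alternate between two of these sets have weight at most
\begin{equation}\label{eq:count}
\frac{p^{2\ell}}{4\ell}\Big(\sum_i(a_i)_\ell\Big)^2\le\frac{p^{2\ell}}{4\ell}\Big(2q\,(n/k)^{\ell-2}\Big)^2=\frac{q^2p^4c^{2\ell-4}}{\ell}.
\end{equation}
The sum of the right side over $\ell\ge2$ is $(q/m)^2\mu$. In particular, the weight $w\coloneqq w(\cB_\sigma)$, which does not depend on $\sigma$, is at most $pm+\mu=\cO(n\log d)$.

Given $\sigma,\tau\in\Sigma$, a \emph{cell} is the intersection of a class of $\sigma$ with a class of $\tau$. From now on, $q=q(\sigma,\tau)$ is the number of pairs of vertices lying in a common cell.

\begin{claim}\label{claim:correlation}
Uniformly over $\sigma,\tau\in\Sigma$,
\[
\frac{\pr{A_\sigma\cap A_\tau}}{\pr{A_\sigma}\pr{A_\tau}}\le\exp\pth{pq+(q/m)^2\mu+\cO(nd^{-1/6})}.
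\]
\end{claim}

\begin{subproof}
Let $L\coloneqq\ceil{\log^2d}$, and let $\cB$ consist of the members of $\cB_\sigma\cup\cB_\tau$ with at most $2L$ edges. By~\eqref{eq:count}, the discarded flaws have weight $\cO(\mu c^{2L-2})=\cO(n/d)$. A common flaw of $\sigma$ and $\tau$ is an edge inside a cell or a cycle alternating between two cells. Applying~\eqref{eq:count} to the cells yields
\[
w(\cB)\ge2w-pq-(q/m)^2\mu-\cO(n/d).
\]

We apply Lemma~\ref{lem:cycles} to $\sigma$ and to $\tau$, with $t=s$ and $\theta=\cO(L^2p)$. It shows that pairs of cycles contribute $\cO(wL^2p)$ to $\partial(\cB)$. The family $\cB$ contains at most $2m\le ns$ single edges, and its cycles through a given edge have weight at most $2\sum_{\ell\ge2}s^{2\ell-2}p^{2\ell}=\cO(p^2)$. So the remaining pairs contribute $\cO(nsp^2)=\cO(np)$. Altogether $\partial(\cB)+2pw=\cO(np\log^5d)=\cO(nd^{-1/6})$, and the two sides of~\eqref{eq:janson} give the claim.
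\end{subproof}

We now bound the exponent by a sum to which each vertex contributes less than $\log k$. Fix an order on the vertices, and set $\delta\coloneqq\eps/8$ and $b_i\coloneqq\ceil{\delta s_i}$. For a vertex $v$ with $\sigma(v)=i$, let $r_v$ be the number of earlier vertices in its cell, and let
\[
z_v\coloneqq\min\{1,\,r_v/b_i\}.
\]
Note that $q=\sum_vr_v$. Put $Z\coloneqq\sum_vz_v$.

\begin{claim}\label{claim:linear}
We have $pq+(q/m)^2\mu\le(1-\eps/2)\,Z\log k$.
\end{claim}

\begin{subproof}
Let $Z_i$ be the sum of $z_v$ over class $i$ of $\sigma$. The first vertex of that class has $z_v=0$, so $Z_i\le s_i-1$. Consider a cell inside a class with $s_i\ge2$, so that $b_i\le s_i/2$. Its vertices with $r_v<b_i$ satisfy $r_v\le s_iz_v/2$. Its other vertices have $z_v=1$, and their values $r_v$ form an interval starting at $b_i$, whose average is at most $(b_i+s_i-1)/2\le(1+\delta)s_i/2$. Therefore
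\[
q\le\frac{1+\delta}{2}\,S,\qquad\text{where }S\coloneqq\sum_is_iZ_i\le sZ.
\]
In particular $pq\le Z$. Let $z\coloneqq Z/(n-k)\in[0,1]$. Since $s_i\ge s/2$,
\[
2m-S=\sum_is_i(s_i-1-Z_i)\ge\frac s2\,(n-k-Z),
\qquad\text{and so}\qquad
\frac{S}{2m}\le\frac{2z}{1+z}\le\sqrt z.
\]
By~\eqref{eq:feasible}, it follows that $(q/m)^2\mu\le(1+\delta)^2(1-\eps)Z\log k\le(1-2\eps/3)Z\log k$. This suffices, as $k\to\infty$.
\end{subproof}

\begin{claim}\label{claim:moment}
If $\sigma$ is fixed and $\tau$ is uniform in $\Sigma$, then $\esp{k^{(1-\eps/2)Z}}\le\exp\pth{\cO(nk^{-\eps/4}\log k)}$.
\end{claim}

\begin{subproof}
Reveal $\tau$ in the fixed order, and let $n'\coloneqq\ceil{nk^{-\eps/4}}$. Suppose that $v$ is not among the last $n'$ vertices, and that $\sigma(v)=i$. Given the past, $\tau(v)$ takes any particular value with probability at most $s/n'$. The conditional expectation of $r_v$ is thus at most $s_is/n'$, and that of $z_v$ is at most $s/(\delta n')\le2k^{\eps/4-1}/\delta$. By convexity, $K^z\le1+Kz$ for $K\ge1$ and $z\in[0,1]$. Hence
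\[
\esp{k^{(1-\eps/2)z_v}\;\middle|\;\text{past}}\le1+2k^{-\eps/4}/\delta.
\]
The last $n'$ vertices contribute a factor of at most $k^{n'}$.
\end{subproof}

Let $X$ count the $\sigma\in\Sigma$ for which $A_\sigma$ holds. These events are equally likely, so $\esp{X^2}/\esp{X}^2$ is the average of the ratios in Claim~\ref{claim:correlation}. By the three claims and $d\le k\le d^2$, this average is $\exp(o(nd^{-\eps/5}))$. We conclude with $\pr{X>0}\ge\esp{X}^2/\esp{X^2}$.
\end{proof}

As in the work of Frieze~\cite{Fri} and \L{}uczak~\cite{Luc2}, concentration turns this small probability into a typical property. Call a colouring \emph{admissible} if it is acyclic and its classes have size at most $4n/k$.

\begin{cor}\label{cor:most}
Assume~\eqref{eq:feasible}. W.h.p. there is a set $U$ of at most $nd^{-\eps/12}$ vertices such that $G-U$ has an admissible $k$-colouring.
\end{cor}

\begin{proof}
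Let $Y$ be the least size of a set $U$ such that $G-U$ has an admissible $k$-colouring. Changing the edges at one vertex changes $Y$ by at most $1$, so Azuma's inequality gives $\pr{|Y-\esp{Y}|\ge x}\le2e^{-x^2/(2n)}$. For $x=\frac12nd^{-\eps/12}$, this is $o(1)$, and it is smaller than $\pr{Y=0}$ by Proposition~\ref{prop:second}. Thus $\esp{Y}<x$, and w.h.p. $Y\le2x$.
\end{proof}

\subsection{Colouring the remaining vertices}
We state the completion step so that it covers both models.

\begin{prop}\label{prop:extension}
Fix $\gamma\in(0,1/5)$, and suppose that $d\le k\le d^2$ and $n^3p^4=\cO(k^2\log d)$. Let $G$ be obtained from a graph on at most $2n$ vertices by retaining edges independently with probability $p$. W.h.p., if $G-U$ has an admissible $k$-colouring for some set $U$ with $|U|\le nd^{-\gamma}$, then $\chi_a(G)\le(1+o(1))k$.
\end{prop}

\begin{proof}
Set
\[
R\coloneqq\ceil{\log^2d},\qquad\lambda\coloneqq R+12np^2,\qquad D\coloneqq10d^{1-\gamma},\qquad k'\coloneqq\ceil{kd^{-\gamma/4}}.
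\]
Our assumptions give
\begin{equation}\label{eq:lambda}
d^2\lambda=\cO(Rk^2)\qquad\text{and}\qquad\lambda=\cO(d^{4/5})=\cO(kd^{-\gamma}).
\end{equation}

\begin{claim}\label{claim:typical}
W.h.p. the following hold.
\begin{enumerate}[label=\textup{(P\arabic*)}]
\item Any two vertices have at most $\lambda$ common neighbours.
\item Every set of $x$ vertices with $1\le x\le2nd^{-\gamma}$ spans fewer than $Dx$ edges.
\item Every set of $x$ vertices with $1\le x\le3nd^{-7}$ spans fewer than $6x/5$ edges.
\end{enumerate}
\end{claim}

\begin{subproof}
If $d\ge n^{1/3}$, a given pair violates (P1) with probability at most $2^{-R}=o(n^{-2})$, by~\eqref{eq:chernoff}. Otherwise, it has seven common neighbours with probability at most $(2np^2)^7=o(n^{-2})$.

Writing $z=x/n$, the probability that some set of $x$ vertices spans at least $ax$ edges is at most
\[
\left[\frac{2e}{z}\pth{\frac{ezd}{2a}}^{a}\right]^x.
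\]
In (P2) we have $a=D$, and the bracket is at most $d^\gamma2^{1-D}$. In (P3) we have $a=6/5$, and it is $\cO(z^{1/5}d^{6/5})=\cO(d^{-1/5})$. Both sums over $x$ tend to $0$.
\end{subproof}

\begin{claim}\label{claim:round}
W.h.p. the following holds for every integer $K\in[k,2k]$ and every set $U$ with $nd^{-7}\le|U|\le nd^{-\gamma}$. If $G-U$ has an admissible $K$-colouring, then $G-U'$ has an admissible $(K+2k')$-colouring for some set $U'$ with $|U'|\le\frac34|U|$.
\end{claim}

\begin{subproof}
Fix $K$ and $U$, and reveal $G-U$. If it has an admissible $K$-colouring, let $\phi$ be the lexicographically first one. The edges meeting $U$ are independent of $\phi$, so no union bound over colourings will be needed.

Go through the vertices $u\in U$ in order, revealing their neighbours outside $U$. Let $T(u)$ be the set of pairs of these neighbours that are monochromatic in $\phi$. For a pair $f$, let $\omega(f)$ count the previously accepted vertices $u'$ with $f\in T(u')$. We \emph{accept} $u$ if
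\begin{enumerate}[label=(\alph*)]
\item $u$ has at most $R$ neighbours in each class of $\phi$;
\item $|T(u)|\le R^3d^2/k$; and
\item $\sum_{f\in T(u)}\min\{\omega(f),\lambda\}\le R^5kd^{-\gamma}$.
\end{enumerate}

Condition on the past. As $4np/k\le4$, condition (a) fails with probability at most $2k\cdot4^R/R!\le2^{-R}$. In (b) and (c), discard the classes in which $u$ has more than $R$ neighbours; this changes nothing when (a) holds. The contributions of the classes are independent, and are at most $R^2$ in (b) and $R^2\lambda$ in (c). The mean in (b) is at most $4d^2/k$. Since accepted vertices satisfy (b), the mean in (c) is at most
\[
p^2|U|\cdot R^3d^2/k\le R^3d^{-\gamma}\,n^3p^4/k=\cO(R^4kd^{-\gamma}).
\]
By~\eqref{eq:chernoff}, \eqref{eq:lambda} and $k\le d^2$, the vertex $u$ is rejected with conditional probability at most $3\cdot2^{-R}$. The probability that more than $|U|/4$ vertices are rejected, for some choice of $K$ and $U$, is therefore at most
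\[
2d^2\sum_{x\ge1}\left[2ed^7\cdot2\cdot(3\cdot2^{-R})^{1/4}\right]^x=o(1).
\]
Assume that this does not happen, and that (P1) and (P2) hold. The graph $G$ is now fixed.

Let $X$ be the set of vertices of $G$ with more than $20D$ neighbours in $U$. Then $|X|<|U|/4$. Indeed, adding $\ceil{|U|/4}$ vertices of $X$ to $U$ would give a set of at most $2|U|$ vertices spanning at least $\frac52D|U|$ edges, against (P2).

Uncolour the vertices of $X$, and let $W$ be the set of accepted vertices outside $X$. Colour $W$ independently and uniformly with $k'$ new colours. There are four kinds of flaws among the coloured vertices, and we bound the expected number of each, divided by $|U|$.
\begin{itemize}
\item Monochromatic edges in $W$ contribute at most $20D/k'=o(1)$.
\item Cycles of length $4$ with one old and one new colour contribute at most $R^5kd^{-\gamma}/k'=o(1)$, by (c) and (P1).
\item Consider a cycle $u_1x_1\cdots u_\ell x_\ell$ with $\ell\ge3$, where all $u_i$ lie in $W$ and all $x_i$ lie in one old class. Given $u_1$, we choose $\{x_1,x_\ell\}\in T(u_1)$, then $u_2,x_2,\dots,u_{\ell-1},x_{\ell-1}$, and finally $u_\ell$. By (a), (b) and (P1), these cycles contribute at most
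\[
\frac{R^3d^2\lambda}{kk'}\sum_{\ell\ge3}\pth{\frac{20DR}{k'}}^{\ell-2}=\cO(R^5d^{-\gamma/2})=o(1).
\]
\item Cycles inside $W$ contribute at most $\sum_{\ell\ge2}\lambda(20D/k')^{2\ell-2}=\cO(Rd^{-3\gamma/2})=o(1)$.
\end{itemize}
The last two estimates use~\eqref{eq:lambda}. Choose a colouring of $W$ with at most $|U|/4$ flaws, and uncolour one vertex in each. At most $\frac34|U|$ vertices are now uncoloured. Splitting the new classes to make the colouring admissible takes at most $|U|k/n\le k'$ further colours.
\end{subproof}

Starting from the given set, we apply Claim~\ref{claim:round} until $|U|<nd^{-7}$. This takes $\cO(\log d)$ rounds and $\cO(k'\log d)=o(k)$ new colours.

We finish with a closure argument in the manner of~\cite{Luc2}. Suppose that $U\ne\emptyset$. Start with $S=U$, and while some vertex outside $S$ has two neighbours in $S$, add it to $S$. After $2|U|$ additions we would have $3|U|$ vertices spanning at least $4|U|$ edges, against (P3). So the process stops with $|S|<3|U|$.

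\begin{claim}
We have $\chi_a(G[S])\le4$.
\end{claim}

\begin{subproof}
Every non-empty subgraph of $G[S]$ has a vertex of degree at most $1$, or two adjacent vertices of degree $2$. Otherwise, if it has $x$ vertices, $y$ edges and $a$ vertices of degree $2$, then $y\ge2a$ and $2y\ge3x-a$. This gives $y\ge6x/5$, against (P3).

We colour by induction. A vertex of degree at most $1$ only has to avoid its neighbour. Two adjacent vertices of degree $2$ receive distinct colours that appear on neither of their other neighbours.
\end{subproof}

Recolour $S$ acyclically with four new colours. A cycle alternating between one of these and an earlier colour would contain a vertex outside $S$ with two neighbours in $S$. There is no such vertex, so we have an acyclic colouring of $G$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
By~\eqref{eq:m} and~\eqref{eq:feasible}, we have $m(k)\ge\eps n^2/(4k)$ and $m(k)^2p^4\le2n\log k$. Hence $n^3p^4=\cO(k^2\log d)$. Apply Corollary~\ref{cor:most}, and then Proposition~\ref{prop:extension} with $\gamma=\eps/12$.
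\end{proof}

\section{Lower bounds}\label{sec:lower}

Following~\cite{AMR,CCP}, we cut the colour classes into pieces of controlled size and take a union bound over partitions. We first treat long cycles, with the depth-first search argument of Krivelevich and Sudakov~\cite{KS}.

\begin{lemma}\label{lem:forest}
If $t\to\infty$ and $p\ge(1+\eps)/t$, then $G(t,t,p)$ is a forest with probability $e^{-\Omega(t)}$.
\end{lemma}

\begin{proof}
We may couple $G(t,t,p)$ so that it contains independent graphs $G_1\gets G(t,t,(1+\eps/2)/t)$ and $G_2\gets G(t,t,\eps/(2t))$. Run a depth-first search on $G_1$. The vertex on top of the stack queries the unvisited vertices on the other side, each at most once. It pushes the first neighbour found, and becomes \emph{finished} when there is none left. When the stack is empty, we push any unvisited vertex. The stack is always a path, and the answers are independent Bernoulli variables.

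Let $\delta\coloneqq\eps/20$, and suppose that all paths of $G_1$ have fewer than $\delta^2t$ vertices. When $\ceil{\delta t}$ vertices are finished, at most $\delta(1+\delta)t+1$ have been visited. Each finished vertex has then made at least $(1-2\delta)t$ queries. So at most $\delta(1+\delta)t+1$ of the first $\ceil{\delta(1-2\delta)t^2}$ answers are positive, while the expected number is at least $\delta(1+7\delta)t$. By the Chernoff bound for lower tails, this has probability $e^{-\Omega(t)}$.

If instead $G_1$ has a path on at least $\delta^2t$ vertices, then $\Omega(t^2)$ edges of $K_{t,t}$ close a cycle with it. The graph $G_2$ misses them all with probability $e^{-\Omega(t)}$.
\end{proof}

\begin{prop}\label{prop:long}
W.h.p. $G\gets G(n,p)$ satisfies $\chi_a(G)>(1-\eps)d$.
\end{prop}

\begin{proof}
Let $k\coloneqq\floor{(1-\eps)d}$ and $t\coloneqq\ceil{(1+\eps)/p}$. Fix a $k$-colouring, and extract from each class as many disjoint sets of size $t$ as possible. At most $k(t-1)\le(1-\eps^2)n$ vertices are left over, so we obtain $\Omega(d)$ sets. If the colouring is acyclic, the edges between any two of them form a forest. These events are independent, so by Lemma~\ref{lem:forest} they all hold with probability $e^{-\Omega(d^2t)}=e^{-\Omega(nd)}$. There are at most $e^{n\log d}$ colourings.
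\end{proof}

Above $d$ colours, cycles of bounded length suffice.

\begin{prop}\label{prop:short}
Let $k$ be an integer with $(1+\eps)d\le k\le(1-\eps)n$ and $\mu(k)\ge(1+\eps)(n-k)\log k$. Then w.h.p. $G\gets G(n,p)$ satisfies $\chi_a(G)>k$.
\end{prop}

\begin{proof}
Write $m=m(k)$, $c=d/k$ and $j=\floor{n/k}$. Since $c\le1/(1+\eps)$, there is a constant $L=L(\eps)\ge2$ such that
\[
\sum_{\ell=2}^L\frac2\ell\,c^{2\ell-4}\ge(1-\eps/4)\,\psi(c).
\]
Fix a partition into exactly $k$ non-empty classes, of sizes $n_1,\dots,n_k$. Cut each class of size greater than $Lj$ into pieces whose sizes lie between $Lj+1$ and $t\coloneqq2Lj+1$. Let $\sigma$ be the resulting colouring, with class sizes $a_1,a_2,\ldots\le t$.

\begin{claim}\label{claim:convex}
For $2\le\ell\le L$, we have $p^\ell\sum_i(a_i)_\ell\ge2mp^2\,(c^{\ell-2}-o(1))$.
\end{claim}

\begin{subproof}
On the non-negative integers, $(x)_\ell$ has non-decreasing increments $\ell(x)_{\ell-1}$. It thus lies above the affine function $g$ that agrees with it at $j$ and $j+1$. In particular $g(0)\le0$, so $g(x)\le x\ell(j)_{\ell-1}$. A piece of size $a>Lj$ satisfies
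\[
(a)_\ell\ge a\,(Lj)_{\ell-1}\ge a\,\ell(j)_{\ell-1}.
\]
Hence the $i$-th original class contributes at least $g(n_i)$, whether or not it was cut. As $g$ is affine,
\[
\sum_i(a_i)_\ell\ge\sum_{i=1}^kg(n_i)=\sum_{i=1}^kg(s_i)=\sum_{i=1}^k(s_i)_2\,(s_i-2)_{\ell-2}.
\]
It remains to note that $p^{\ell-2}(s_i-2)_{\ell-2}=c^{\ell-2}+\cO(p)$.
\end{subproof}

Let $\cB$ be the family of bicoloured cycles of $\sigma$ of length at most $2L$. We have $tp=\cO(1)$, and $m\ge\eps j^2k/2$ by~\eqref{eq:m}. So $(tp)^\ell=\cO(j^2p^2)=o(mp^2)$ for $2\le\ell\le L$. The members of $\cB$ of length $2\ell$ therefore have weight
\[
\frac{p^{2\ell}}{4\ell}\sum_{i\ne i'}(a_i)_\ell(a_{i'})_\ell
\ge\frac1{4\ell}\max\Big\{0,\;p^\ell\sum_i(a_i)_\ell-(tp)^\ell\Big\}^2
\ge\frac{m^2p^4}{\ell}\big(c^{2\ell-4}-o(1)\big).
\]
Thus $w(\cB)\ge(1-\eps/4-o(1))\mu(k)$, while Lemma~\ref{lem:cycles} gives $\partial(\cB)=\cO(p)\,w(\cB)$. By~\eqref{eq:janson}, our partition is an acyclic colouring with probability at most
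\[
e^{-(1-\eps/3)\mu(k)}\le k^{-(1+\eps/2)(n-k)}.
\]
The number of partitions is at most $k^n/k!\le e^kk^{n-k}=k^{(1+o(1))(n-k)}$. So w.h.p. none is acyclic, and by splitting classes there is no acyclic colouring with fewer colours either.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} for $G(n,p)$]
Fix $\eps\in(0,1/10)$, and first let $k\coloneqq\ceil{(1+2\eps)k^*}$. If $k>(1-\eps)n$, then $\chi_a(G)\le n+1\le(1+2\eps)k$. Otherwise, Lemma~\ref{lem:threshold} gives $k\le d^2$ and $\rho(k)\le k^*/k\le1-\eps$. So~\eqref{eq:feasible} holds, and w.h.p. $\chi_a(G)\le(1+o(1))k$ by Theorem~\ref{thm:upper}.

Now let $k\coloneqq\floor{(1-\eps)k^*}$. If $k<(1+\eps)d$, then w.h.p. $\chi_a(G)\ge(1-2\eps)k$ by Proposition~\ref{prop:long}. Otherwise $\rho(k)\ge k^*/k\ge1+\eps$, and w.h.p. $\chi_a(G)>k$ by Proposition~\ref{prop:short}. As $\eps$ is arbitrary, the theorem follows.
\end{proof}

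\section{Random bipartite graphs}\label{sec:bipartite}

In $G(n,n,p)$, the weight of the bicoloured cycles and the logarithm of the number of partitions both double, so the threshold is unchanged. We give the required modifications.

\begin{proof}[Proof of Theorem~\ref{thm:main} for $G(n,n,p)$]
Let $A$ and $B$ be the two sides, and consider only flaws contained in $K_{n,n}$.

For Proposition~\ref{prop:long}, we extract $\Omega(d)$ monochromatic sets of size $t$ on each side. There are $\Omega(d^2)$ pairs of sets on opposite sides, and at most $e^{2n\log d}$ colourings, so the conclusion stands.

For Proposition~\ref{prop:short}, an acyclic $k$-colouring yields, after splitting, partitions of $A$ and of $B$ into exactly $k$ classes with no cycle alternating between two classes. There are $k^{(2+o(1))(n-k)}$ such pairs of partitions. Cut both as before, obtaining sizes $a_i$ on $A$ and $a'_i$ on $B$. By Claim~\ref{claim:convex}, the alternating cycles of length at most $2L$ have weight
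\[
\sum_{\ell=2}^L\frac{p^{2\ell}}{2\ell}\Big(\sum_i(a_i)_\ell\Big)\Big(\sum_i(a'_i)_\ell\Big)\ge2\,(1-\eps/4-o(1))\,\mu(k).
\]
Lemma~\ref{lem:cycles} and~\eqref{eq:janson} complete the union bound.

For Proposition~\ref{prop:second}, let $\Sigma$ consist of the colourings with $s_i$ vertices of colour $i$ on each side. Each has at most $ns$ monochromatic edges, and the bound~\eqref{eq:count} on its cycles doubles. Lemma~\ref{lem:cycles} applies with $t=s$ to the $2k$ one-sided classes. The error terms in Claim~\ref{claim:correlation} thus keep their order. Let $q_A$ and $q_B$ count the pairs in a common cell within $A$ and within $B$. Since $ab\le\binom a2+\binom b2+\frac{a+b}{2}$, the common flaws of $\sigma$ and $\tau$ have weight at most
\[
p(q_A+q_B+n)+\frac{2q_Aq_B}{m^2}\,\mu\;\le\;np+\sum_{q\in(q_A,q_B)}\pth{pq+(q/m)^2\mu}.
\]
The restrictions of a uniform $\tau\in\Sigma$ to $A$ and $B$ are independent. Applying Claims~\ref{claim:linear} and~\ref{claim:moment} on each side, we again get $\esp{X^2}/\esp{X}^2=\exp(o(nd^{-\eps/5}))$.

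The classes have size at most $2s\le4n/k$, so Corollary~\ref{cor:most} follows from Azuma's inequality on $2n$ vertices. Proposition~\ref{prop:extension} applies as stated. Hence Theorem~\ref{thm:upper} holds for $G(n,n,p)$, and we conclude as in Section~\ref{sec:lower}.
\end{proof}

\section{Concluding remarks and open problems}\label{sec:conclusion}

\subsection{The extremal problem}
Theorem~\ref{thm:main} tells exactly how far the construction of~\cite{AMR} can go. Let $\kappa\coloneqq(81/2048)^{1/3}\approx0.3407$.

\begin{cor}
In the setting of Theorem~\ref{thm:main}, w.h.p.
\[
\chi_a(G)\le(\kappa+o(1))\,\frac{d^{4/3}}{(\log d)^{1/3}},
\]
with asymptotic equality when $np^4\sim8\log n$.
\end{cor}

\begin{proof}
We may assume that $k^*\ge d\log d$, so that $\psi(d/k^*)\to1$. With $x=k^*/n$, equation~\eqref{eq:threshold} becomes
\[
\frac{(k^*)^3\log k^*}{d^4}\sim\frac{x^3h(x)^2}{2(1-x)}.
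\]
For $x\ge1/2$, the right side equals $x^3(1-x)/2\le27/512$, with equality at $x=3/4$. For $x\le1/2$, maximising over real $j$ in the definition of $h$ gives $h(x)\le\frac{(1-x/2)^2}{2x}\le\frac{9(1-x)}{16x}$. The right side is then at most $81/2048<27/512$. So $(k^*)^3\le\big(\frac34\cdot\frac{27}{512}+o(1)\big)d^4/\log d$. The value $x=3/4$ corresponds to $\beta=8$ in Corollary~\ref{cor:regimes}(iv).
\end{proof}

At that density the maximum degree is w.h.p. $(1+o(1))d$. Hence there are bipartite graphs of arbitrarily large maximum degree $\Delta$ that need $(\kappa-o(1))\Delta^{4/3}/(\log\Delta)^{1/3}$ colours.

\subsection{Open problems}
For random graphs, the logarithmic gap is thus resolved in favour of the lower bound. Our upper bound relies on the independence of the edges, and says nothing about arbitrary graphs.

\begin{question}
Does every graph of maximum degree $\Delta$ satisfy $\chi_a(G)=\cO(\Delta^{4/3}/(\log\Delta)^{1/3})$?
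\end{question}

In the sparsest regime, the next term should depend on nearly critical random forests, which~\eqref{eq:threshold} is not designed to capture.

\begin{question}
What is the order of magnitude of $\chi_a(G(n,d/n))-d$ when $d$ tends to infinity slowly?
\end{question}

Finally, Proposition~\ref{prop:second} is not constructive, and it gives all vertices the same palette.

\begin{question}
In regime \textup{(iii)}, can an acyclic colouring with $(1+o(1))k^*$ colours be found in polynomial time? Do arbitrary lists of that size suffice?
\end{question}

\end{document}
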